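\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmBp}{Theorem B$'$}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\ve{\varepsilon}
\def\id{{\rm id}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{A Short Proof of Quasi-Shadowing\\ for Partially Hyperbolic Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract}:
A theorem of Hu, Zhou and Zhu says that every sufficiently fine pseudo orbit of a partially hyperbolic diffeomorphism $f$ is traced by a sequence that jumps only in the center direction, and that this sequence is unique on prescribed transversals. We give a short proof. Each point of a sequence is given the center and stable coordinates of the image of its predecessor, and the unstable coordinate of the preimage of its successor. This rule is a contraction as it stands, so there is no linearized equation to solve and no remainder to estimate. When the center foliation is $C^1$, the same argument in other charts gives jumps along center leaves.
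\end{minipage}
\end{center}

\section{Introduction}

The purpose of this paper is to derive the quasi-shadowing theorem for partially hyperbolic diffeomorphisms directly from the mean value inequality and the contraction principle. Background on partial hyperbolicity can be found in \cite{HPS} and \cite{Pesin}.

Recall that a \emph{$\delta$-pseudo orbit} of $f$ is a sequence $\{x_k\}_{k\in\Z}$ with $d(f(x_k),x_{k+1})\le\delta$ for all $k$. If $f$ is Anosov and $\delta$ is small, such a sequence stays close to a true orbit (see \cite{Bowen}). A center direction destroys this, because errors in that direction may accumulate. Hu, Zhou and Zhu \cite{HZZ} proved that there is no other obstruction: the pseudo orbit is traced by a sequence $\{y_k\}$ in which $y_k$ differs from $f(y_{k-1})$ by a small center motion. This is the \emph{quasi-shadowing property}. We reprove their main result, including uniqueness, as Theorem~A. Their versions for a $C^1$ center foliation are Theorems~B and~B$'$.

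The proof in \cite{HZZ} follows the method of \cite{HZ}. It splits the equation for $\{y_k\}$ into a linear part and a remainder, inverts the linear part on a space of sequences by Neumann series, and balances the norm of the inverse against the Lipschitz constant of the remainder. The Banach space version of Backes and Dragi\v{c}evi\'c \cite{BD} also starts from a linear system and perturbs it. Other proofs of results of this kind rest on foliations. Kryzhevich and Tikhomirov \cite{KT} and Hu, Zhou and Zhu \cite{HZZ2} assume dynamical coherence, Bohnet and Bonatti \cite{BB} assume a uniformly compact center foliation, and Liao and Zu \cite{LZ} use fake foliations in the nonuniform $C^{1+\alpha}$ setting.

Our proof rests on two choices. First, the unknown is the point $f(y_{k-1})$ \emph{before} the jump. Both $y_k$ and the jump are projections of its coordinate vector $w_k\in T_{x_k}M$. Second, the unstable coordinate is computed with $f^{-1}$ itself. If $F_k$ and $G_k$ denote $f$ and $f^{-1}$ in the exponential charts at $x_k$ and $x_{k+1}$, and superscripts denote components, the whole construction is the iteration of
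$$
w_k\ \longmapsto\ \bigl(F_{k-1}(w_{k-1}^{su})\bigr)^{cs}+\bigl(G_k(w_{k+1})\bigr)^u .
$$
Along a true orbit the derivative of this rule at $0$ is $df\,w^s_{k-1}+df^{-1}w^u_{k+1}$, which is a contraction by the definition of partial hyperbolicity. By compactness the rule contracts near every fine pseudo orbit.

Solving for stable coordinates forwards and for unstable coordinates backwards is a classical idea that goes back to Perron. Fixed point maps that do so one step at a time, in a maximum norm, are also known. In textbook treatments of hyperbolic fixed points (see \cite{Shub}, \cite{Wen}) one splits off a linear part and inverts its unstable block. Closest to our map is the one used for semi-hyperbolic systems by Diamond, Kloeden, Kozyakin and Pokrovskii \cite{DKKP}, and recently by Cheng and Guo \cite{CG}. There one constructs an inverse of the unstable block of the nonlinear map, and then checks that its domain is large enough. Using $f^{-1}$ makes these constructions unnecessary. In exchange we must verify that a fixed point solves the original equation, and this takes the single line (\ref{close}).

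Section~2 contains the statements. Theorem~A is proved in Section~3, and Theorems~B and~B$'$ in Section~4.

\section{Definitions and statement of results}

Let $M$ be a closed smooth Riemannian manifold, with norm $\|\cdot\|$ on $TM$ and distance $d$. A $C^1$ diffeomorphism $f:M\to M$ is \emph{partially hyperbolic} if there is a $df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ in which $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and the rates on $E^c$ lie strictly in between. Such a splitting is continuous \cite{Pesin}. As in \cite{HZZ}, the metric is taken to be adapted, so that for some $\lambda\in(0,1)$
\begin{equation}\label{ph}
\|df|_{E^s}\|\le\lambda,\qquad \|df^{-1}|_{E^u}\|\le\lambda .
\end{equation}
The rates on $E^c$ will play no role. We write $E^{su}=E^s\oplus E^u$ and $E^{cs}=E^c\oplus E^s$.

Fix $\rho_0>0$ smaller than the injectivity radius, and let $\exp_x$ denote the exponential map restricted to $\{v\in T_xM:\|v\|<\rho_0\}$. In each theorem below, $\rho\in(0,\rho_0/2)$ is any sufficiently small constant. How small it must be depends only on $f$ and the metric (see Remark~\ref{Rrho}). For $z\in B(x,\rho)$ and $u\in E^c_x$ with $\|u\|<\rho$, the center motion is
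$$
\tau^{(1)}_x(z,u)=\exp_x(u+\exp_x^{-1}z).
$$

\begin{ThmA}
Let $f$ be partially hyperbolic. For every $\ve\in(0,\rho)$ there is $\delta>0$ with the following property. Each $\delta$-pseudo orbit $\{x_k\}_{k\in\Z}$ admits exactly one pair of sequences $\{y_k\in M\}_{k\in\Z}$ and $\{u_k\in E^c_{x_k}\}_{k\in\Z}$ such that, for all $k$,
\begin{equation}\label{trace}
d(x_k,y_k)<\ve,\qquad y_k\in\exp_{x_k}(E^{su}_{x_k}),
\end{equation}
and
\begin{equation}\label{jump}
y_k=\tau^{(1)}_{x_k}\bigl(f(y_{k-1}),u_k\bigr).
\end{equation}
\end{ThmA}

The proof gives $\delta$ proportional to $\ve$, and $\|u_k\|<\ve$.

Suppose next that $E^c$ is tangent to a $C^1$ foliation $\mathcal W^c$. For $z\in B(x,\rho)$, let $\tau^{(2)}_x(z)$ be the point near $x$ where the local center leaf of $z$ crosses the transversal $\exp_x(E^{su}_x)$.

\begin{ThmB}
Let $f$ be partially hyperbolic with a $C^1$ center foliation. For every $\ve\in(0,\rho)$ there is $\delta>0$ such that each $\delta$-pseudo orbit $\{x_k\}_{k\in\Z}$ admits exactly one sequence $\{y_k\}_{k\in\Z}$ satisfying (\ref{trace}) and $y_k=\tau^{(2)}_{x_k}(f(y_{k-1}))$ for all $k$.
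\end{ThmB}

Suppose finally that the leaves of $\mathcal W^c$ are the orbits of a unit speed flow $\varphi^t$. For $z\in B(x,\rho)$ and $|t|\le\rho$, put $\tau^{(3)}_x(z,t)=\varphi^t(z)$.

\begin{ThmBp}
Let $f$ be partially hyperbolic with a one dimensional $C^1$ center foliation as above. For every $\ve\in(0,\rho)$ there is $\delta>0$ such that each $\delta$-pseudo orbit $\{x_k\}_{k\in\Z}$ admits exactly one sequence $\{y_k\}_{k\in\Z}$ satisfying (\ref{trace}) and $y_k=\tau^{(3)}_{x_k}(f(y_{k-1}),t_k)$ for some numbers $t_k$.
\end{ThmBp}

\section{Quasi-shadowing in the general case}

For $w\in T_xM$ and $*\in\{s,c,u,cs,su\}$, let $w^*=\Pi^*w$ be the component of $w$ in $E^*_x$. We use the continuous norm
$$
|w|=\max\{\|w^s\|,\|w^c\|,\|w^u\|\}.
$$
No $\Pi^*$ increases this norm, and $|w|=\max\{|w^{cs}|,|w^u|\}$. For $x,y\in M$ consider the mutually inverse maps
$$
F_{xy}=\exp_y^{-1}\circ f\circ\exp_x,\qquad G_{xy}=\exp_x^{-1}\circ f^{-1}\circ\exp_y .
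$$
The norms $|\cdot|$ and $\|\cdot\|$ are uniformly equivalent, and $f$ and $f^{-1}$ are Lipschitz. Hence there is $K\ge1$ such that, wherever the maps are defined,
\begin{gather}
K^{-1}|w|\le d(x,\exp_xw)\le K|w|,\label{K1}\\
|F_{xy}(a)|\le K(|a|+\delta),\qquad |G_{xy}(b)|\le K(|b|+\delta)\qquad\text{if } d(f(x),y)\le\delta.\label{K2}
\end{gather}

\begin{proof}[Proof of Theorem A]
Fix $\kappa\in(\lambda,1)$, take $r$ from Lemma~\ref{L} below, and let $\rho\le r/K$. Given $\ve\in(0,\rho)$, put
$$
\delta=\frac{(1-\kappa)\ve}{2K^2}.
$$
Let $\{x_k\}$ be a $\delta$-pseudo orbit, and write $F_k=F_{x_kx_{k+1}}$ and $G_k=G_{x_kx_{k+1}}$. Let $\mathfrak B$ be the complete metric space of sequences $w=\{w_k\in T_{x_k}M\}_{k\in\Z}$ with $|w|:=\sup_k|w_k|\le r$.

\smallskip
\emph{Step 1: the equation.}
Suppose that (\ref{trace}) and (\ref{jump}) hold, and put $w_k=\exp_{x_k}^{-1}f(y_{k-1})$. Since $f(y_{k-1})$ lies in the domain $B(x_k,\rho)$ of $\tau^{(1)}_{x_k}$, we have $w\in\mathfrak B$. Since $u_k+w_k=\exp_{x_k}^{-1}y_k$ lies in $E^{su}_{x_k}$,
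\begin{equation}\label{yu}
u_k=-w_k^c,\qquad y_k=\exp_{x_k}(w_k^{su}),
\end{equation}
and therefore
\begin{equation}\label{eq}
w_{k+1}=F_k(w_k^{su}),\qquad k\in\Z.
\end{equation}
Conversely, if $w$ solves (\ref{eq}) and $|w|\le\ve/(2K)$, then (\ref{yu}) defines sequences satisfying (\ref{trace}) and (\ref{jump}), by (\ref{K1}). So it suffices to show that (\ref{eq}) has exactly one solution in $\mathfrak B$, and that this solution satisfies $|w|\le\ve/(2K)$.

\smallskip
\emph{Step 2: the contraction.}
For $w\in\mathfrak B$ define
\begin{equation}\label{Phi}
\Phi(w)_k=\bigl(F_{k-1}(w_{k-1}^{su})\bigr)^{cs}+\bigl(G_k(w_{k+1})\bigr)^u .
\end{equation}
Lemma~\ref{L}(i),(ii) give $|\Phi(w)-\Phi(w')|\le\kappa|w-w'|$, and (\ref{K2}) gives $|\Phi(0)|\le K\delta\le(1-\kappa)r$. Thus $\Phi$ is a contraction of $\mathfrak B$ into itself. Its unique fixed point satisfies $|w|\le\kappa|w|+K\delta$, that is, $|w|\le\ve/(2K)$. Every solution of (\ref{eq}) in $\mathfrak B$ is a fixed point, because for a solution the two terms in (\ref{Phi}) are $w_k^{cs}$ and $w_k^u$.

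\smallskip
\emph{Step 3: the fixed point is a solution.}
Let $w$ be the fixed point. Fix $k$ and put
$$
a=w_k^{su},\qquad b=F_k(a),\qquad b'=w_{k+1},\qquad a'=G_k(b').
$$
By (\ref{K2}) all four vectors have norm at most $\ve<r$. The equation $\Phi(w)=w$ says that $b-b'\in E^u$ and $a-a'\in E^{cs}$. So Lemma~\ref{L}(iii),(iv) give
\begin{equation}\label{close}
|b-b'|=|(b-b')^u|\le\kappa|a-a'|\le\kappa^2|b-b'| .
\end{equation}
Hence $b=b'$, which is (\ref{eq}).
\end{proof}

\begin{lemma}\label{L}
For every $\kappa\in(\lambda,1)$ there is $r>0$ such that, whenever $d(f(x),y)\le r$, the maps $F=F_{xy}$ and $G=G_{xy}$ are defined on the balls $\{|\cdot|\le r\}$ of $T_xM$ and $T_yM$ respectively, and on these balls
$$
\begin{array}{rll}
{\rm(i)}& |(F(a)-F(a'))^{cs}|\le\kappa|a-a'| &\quad\text{if } a-a'\in E^{su}_x;\\[2pt]
{\rm(ii)}& |(G(b)-G(b'))^{u}|\le\kappa|b-b'| &\quad\text{for all } b,b';\\[2pt]
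{\rm(iii)}& |(F(a)-F(a'))^{u}|\le\kappa|a-a'| &\quad\text{if } a-a'\in E^{cs}_x;\\[2pt]
{\rm(iv)}& |G(b)-G(b')|\le\kappa|b-b'| &\quad\text{if } b-b'\in E^{u}_y.
\end{array}
$$
\end{lemma}

\begin{proof}
By the mean value inequality it is enough to bound by $\kappa$ the operator norms, for $|\cdot|$, of
$$
\Pi^{cs}\,d_aF\,\Pi^{su},\qquad \Pi^u\,d_bG,\qquad \Pi^u\,d_aF\,\Pi^{cs},\qquad d_bG\,\Pi^u .
$$
Since $f$ is $C^1$ and the splitting is continuous, the points $((x,a),(y,b))\in TM\times TM$ at which these four operators are defined and have norm less than $\kappa$ form an open set $U$. Consider the compact sets
$$
Z_r=\{d(f(x),y)\le r,\ |a|\le r,\ |b|\le r\}\subset TM\times TM .
$$
On $Z_0$ we have $d_aF=d_xf$ and $d_bG=(d_xf)^{-1}$. By invariance of the splitting, the four operators are then $df\,\Pi^s$, $df^{-1}\Pi^u$, $0$ and $df^{-1}\Pi^u$. So $Z_0\subset U$ by (\ref{ph}). The sets $Z_r$ decrease to $Z_0$ as $r\downarrow0$, and hence $Z_r\subset U$ for some $r>0$.
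\end{proof}

The proof of Theorem~A is now complete. We add two comments on it.

\begin{remark}
The vector $\Phi^n(0)_0$ is a continuous function of $x_{-n},\dots,x_n$, and it lies within $\kappa^nr$ of $w_0$. So $y_0$ and $u_0$ depend continuously on the pseudo orbit in the product topology. This is the continuity needed in \cite{HZZ} to deduce topological quasi-stability.
\end{remark}

\begin{remark}\label{Rrho}
Existence for small $\ve$ implies existence for larger $\ve$, so the restriction $\rho\le r/K$ matters only for uniqueness. No proof can replace it by a restriction involving only $\rho_0$ and the Lipschitz constants of $f^{\pm1}$.

To see this, let $A$ be a hyperbolic automorphism of $\mathbb T^2$. Let $h$ be a diffeomorphism of $\mathbb R^3$ that is supported in the unit ball and fixes $0$, and whose derivative at $0$ takes the stable line of $A$ to the vertical axis. For small $t>0$, the map $h_t(z)=t\,h(z/t)$ defines a diffeomorphism of the flat torus $\mathbb T^3$. For a large fixed $n$, the maps $f_t=h_t\circ(A^n\times\id)\circ h_t^{-1}$ are partially hyperbolic, the flat metric is adapted to them, and $\|df_t^{\pm1}\|$ is bounded independently of $t$. For the orbit $x_k\equiv0$ and any $\ve>2t$, both $y_k\equiv0$ and $y_k\equiv(0,0,2t)$ satisfy (\ref{trace}) and (\ref{jump}) with $u_k\equiv0$.
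\end{remark}

\section{Quasi-shadowing along a $C^1$ center foliation}

\subsection{Center leaves of any dimension}

We replace the exponential charts by charts in which the center leaves are parallel to $E^c_x$.

\begin{proof}[Proof of Theorem B]
Define $F_{xy}$ and $G_{xy}$ with the charts $e_x$ of Lemma~\ref{Lchart} below in place of $\exp_x$. The estimates (\ref{K1}) and (\ref{K2}), Lemma~\ref{L}, and Steps~2 and~3 use only those properties of $\exp_x$ that are listed in Lemma~\ref{Lchart}(a). So with new constants $K$ and $r$, and with $\rho$ and $\delta$ chosen as before, (\ref{eq}) has exactly one solution in $\mathfrak B$, and it satisfies $|w|\le\ve/(2K)$.

By Lemma~\ref{Lchart}(b),
$$
\tau_x^{(2)}(e_x(w))=e_x(w^{su})=\exp_x(w^{su}).
$$
Put $w_k=e_{x_k}^{-1}f(y_{k-1})$. The condition $y_k=\tau^{(2)}_{x_k}(f(y_{k-1}))$ gives $w\in\mathfrak B$ and $y_k=e_{x_k}(w_k^{su})$, so $w$ solves (\ref{eq}). This proves uniqueness. Conversely, for the solution $w$ of (\ref{eq}), the points $y_k=e_{x_k}(w_k^{su})$ satisfy that condition and (\ref{trace}), by (\ref{K1}).
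\end{proof}

\begin{lemma}\label{Lchart}
If $E^c$ is tangent to a $C^1$ foliation, then there are $\rho_1>0$ and $C^1$ embeddings $e_x:\{w\in T_xM:|w|<\rho_1\}\to M$, $x\in M$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $e_x(0)=x$ and $d_0e_x=\id$. The map $(x,w)\mapsto(x,e_x(w))$ is a homeomorphism onto an open subset of $M\times M$, the derivative $d_we_x$ is continuous in $(x,w)$, and $d(x,e_x(w))$ is uniformly comparable to $|w|$.
\item[\rm(b)] $e_x=\exp_x$ on $E^{su}_x$, and $e_x$ maps each slice $\{w^{su}={\rm const}\}$ onto an open piece of a center leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a given point of $M$, the bundle $E^c$ is trivial and the local center leaves are the fibers of a $C^1$ submersion $p$. For $x$ near that point put
$$
\alpha_x(z)=\bigl(p(z),(\exp_x^{-1}z)^c\bigr),\qquad \beta_x(w)=\bigl(p(\exp_xw^{su}),w^c\bigr).
$$
Then $\alpha_x(x)=\beta_x(0)$. Since $\ker d_xp=E^c_x$, both $d_x\alpha_x$ and $d_0\beta_x$ equal the isomorphism $(d_xp,\Pi^c)$. By the inverse function theorem with the continuous parameter $x$, the map $e_x=\alpha_x^{-1}\circ\beta_x$ is defined on a ball of locally uniform radius. It satisfies $e_x(0)=x$ and $d_0e_x=\id$, and $e_x(w)$ and $d_we_x$ are continuous in $(x,w)$.

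The point $e_x(w)$ is the unique point near $x$ that lies on the local leaf of $\exp_xw^{su}$ and has center coordinate $w^c$. This description does not involve $p$. So the local constructions agree for small $w$, and compactness gives a common radius $\rho_1$. After reducing $\rho_1$, the derivative of $\exp_x^{-1}\circ\,e_x$ is everywhere within $1/2$ of the identity. Hence $e_x$ is an embedding and $d(x,e_x(w))$ is comparable to $|w|$. The continuous injection $(x,w)\mapsto(x,e_x(w))$ is open by invariance of domain. This proves (a), and (b) follows from the description of $e_x(w)$.
\end{proof}

\subsection{One dimensional center leaves}

\begin{proof}[Proof of Theorem B$'$]
Reduce $\rho_1$ so that $\|d_we_x\|\le2$, and then $\rho$ so that the image of $e_x$ contains $B(x,2\rho)$. Let $\{y_k\}$ and $w$ be as in the proof of Theorem~B. The curve $\theta\mapsto e_{x_k}(w_k-\theta w_k^c)$, $0\le\theta\le1$, joins $f(y_{k-1})$ to $y_k$ within a center leaf, and its length is at most $2|w|\le\ve$. So $y_k=\varphi^{t_k}(f(y_{k-1}))$ for some $|t_k|\le\ve$.

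Conversely, let $\{y_k\}$ be any sequence as in the statement. The flow segment from $f(y_{k-1})$ to $y_k$ stays in $B(x_k,2\rho)$, and hence in a single slice of the chart $e_{x_k}$. By (\ref{trace}) it ends at $\tau^{(2)}_{x_k}(f(y_{k-1}))$. Uniqueness now follows from Theorem~B.
\end{proof}

\end{document}
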